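\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dto}{\dashrightarrow}

\title{A short proof of termination of canonical fourfold flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every sequence of flips of a projective
canonical fourfold pair terminates. The boundary may have components of
coefficient one, and neither $\Q$-factoriality nor relative Picard number
one is assumed. One counting argument, applied first in dimension three
and then in dimension four, replaces the weighted difficulty, the
induction on boundary coefficients, and the special termination theorem.
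\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb C$. A \emph{pair} $(X,B)$ is a normal projective
variety $X$ with an effective $\Q$-divisor $B$ such that $K_X+B$ is
$\Q$-Cartier. It is \emph{canonical} if the discrepancy $a(E,X,B)$ is
nonnegative for every exceptional prime divisor $E$ over $X$. A \emph{flip}
$(X,B)\dto(X^+,B^+)$ is a diagram
\[
X\xrightarrow{\ \phi\ }Z\xleftarrow{\ \phi^+\ }X^+
\]
of small birational morphisms of normal projective varieties such that
$\phi$ is not an isomorphism, $-(K_X+B)$ is $\phi$-ample, and
$K_{X^+}+B^+$ is $\phi^+$-ample. Here $B^+$ is the strict transform of
$B$. Thus $\phi$ may contract a $(K_X+B)$-negative extremal face of any
dimension. We prove the main theorem of Fujino's paper \cite{F1} as it is
stated there.

\begin{theorem}
There is no infinite sequence of flips
\[
(X_0,B_0)\dto(X_1,B_1)\dto(X_2,B_2)\dto\cdots
\]
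starting from a canonical pair of dimension four.
\end{theorem}

\subsection*{Earlier proofs}
Shokurov \cite{S1} proved termination for terminal threefolds by counting
divisors of discrepancy less than one; their number is the
\emph{difficulty}. Kawamata, Matsuda and Matsuki
\cite[Theorem 5-1-15]{KMM} added a count of cycle classes and treated
terminal fourfolds with $B=0$. Matsuki \cite{M} treated fourfold flops.

Fujino \cite{F1} used a family of weighted difficulties and a descending
induction on the coefficients of $B$. Alexeev noticed that a finiteness
lemma quoted there is false. The corrected proof
\cite[Theorems 5.1 and 5.2]{F2} covers two cases:
\begin{itemize}
\item $\lfloor B_0\rfloor=0$;
\item the varieties are $\Q$-factorial and all flipping contractions have
relative Picard number one.
\end{itemize}
The second case uses special termination \cite{F3}, and hence the log
minimal model program for threefolds. General sequences can be lifted to
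$\Q$-factorial models, as in \cite[\S2]{HLZ}, at the further cost of
existence theorems for relative minimal models.

Shokurov \cite{S2} obtains canonical termination in dimension four from
his reduction of termination to properties of minimal log discrepancies.
Alexeev, Hacon and Kawamata \cite{AHK} use a finer, real-valued difficulty
for klt pairs, and again leave coefficient one to special termination.
The recent preprint \cite{O1} treats generalized canonical K\"ahler
fourfolds. It keeps the descending induction, and assumes
$\Q$-factoriality and coefficients less than one. Termination for log
canonical fourfolds is announced in \cite{O2}. We use none of these
termination results.

\subsection*{What is new}
The statement is not new. The proof is simpler in two ways.
\begin{enumerate}
\item \emph{There is no difficulty function and no induction on the
coefficients.} We take the largest multiplicity of the boundary that
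occurs infinitely often along flipped subvarieties of codimension two.
This one number leads directly to a contradiction
(Proposition~\ref{main}).
\item \emph{The special termination theorem is not needed.}
Proposition~\ref{main} assumes only that discrepancies increase, and does
not mention contractions. It therefore also applies to the normalized
components of $\lfloor B\rfloor$. This removes the dependence on the
threefold log minimal model program, and with it the extra hypotheses of
\cite{F2}.
\end{enumerate}

The three lemmas of Section~\ref{prelim} are variants of known ones. We
credit them below and prove them in full. Apart from resolution of
singularities and basic algebraic geometry, the only inputs are the
following textbook facts.

\begin{itemize}
\item[(A)] \emph{Negativity} \cite[Lemma 3.39]{KM}. Let $h$ be a proper
birational morphism of normal varieties. If $G$ is an $h$-exceptional
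$\Q$-Cartier divisor and $-G$ is $h$-nef, then $G\ge0$.

\item[(B)] \emph{Smooth computations} \cite[Lemma 2.29, Corollary
2.31]{KM}. Let $X$ be smooth at the generic point of a subvariety $F$ of
codimension two. The divisor $E_F$ obtained by blowing up $F$ there has
$a(E_F,X,B)=1-\mult_FB$, whether or not $B$ is effective. In particular,
a canonical pair of dimension at least two has coefficients at most one.
A smooth variety with a reduced simple normal crossing divisor has all
discrepancies at least $-1$.

\item[(C)] \emph{Canonical surface singularities} \cite[Theorem 2.29]{K},
applied to $\operatorname{Spec}\mathcal O_{X,F}$. If $(X,B)$ is canonical
and $X$ is singular along a subvariety $F$ of codimension two, then
$F\not\subset\Supp B$, and $F$ is the centre of a divisor of discrepancy
zero.

\item[(D)] \emph{Borel--Moore homology} \cite[\S19.1]{Ful}, with rational
coefficients. For an algebraic set $V$, the space $H_k(V)$ is
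finite-dimensional and vanishes for $k>2\dim V$. For $P\subset V$ closed,
$H_k(P)\to H_k(V)\to H_k(V\setminus P)$ is exact. Every $d$-dimensional
subvariety has a class in $H_{2d}(V)$, compatible with restriction to open
sets. If $V$ is projective, this class is nonzero, since it has positive
degree.
\end{itemize}

Subvarieties are closed and irreducible, and $\dim\emptyset=-\infty$.
Canonical divisors on birational varieties are defined by the same
rational form.

\section{Three standard lemmas}\label{prelim}

The first lemma is a form of \cite[Lemma 3.38]{KM} and
\cite[Lemma 5-1-17]{KMM}; see also \cite[\S3]{O1}. We state the dimension
inequality for subvarieties as well as for $X$.

\begin{lemma}\label{graph}
Let $(X,B)\dto(X^+,B^+)$ be a flip. Let $\Gamma$ be the normalization of
its graph, with projections $p$ to $X$ and $q$ to $X^+$, and put
\[
G=p^*(K_X+B)-q^*(K_{X^+}+B^+).
\]
There are nonempty closed sets $A\subset X$ and $A^+\subset X^+$ of
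codimension at least two such that the flip restricts to an isomorphism
$X\setminus A\cong X^+\setminus A^+$, and
\begin{equation}\label{support}
G\ge0,\qquad \Supp G=p^{-1}(A)=q^{-1}(A^+).
\end{equation}
If a subvariety $T\subset X$ meets $A$ but is not contained in $A$, and
$T^+$ is its strict transform, then
\begin{equation}\label{dim}
\dim(T\cap A)+\dim(T^+\cap A^+)\ge\dim T-1.
\end{equation}
\end{lemma}

\begin{proof}
Let $C\subset Z$ be the closed set over which $\phi$ or $\phi^+$ has a
fibre of positive dimension, and let $A$ and $A^+$ be its preimages. They
have codimension at least two by smallness. Both morphisms are
isomorphisms over $Z\setminus C$ by Zariski's main theorem; in particular
$C\neq\emptyset$.

Let $h\colon\Gamma\to Z$ be the induced morphism. The divisor $G$ is
supported in $h^{-1}(C)$, so it is $h$-exceptional. Since
$\Gamma\to X\times X^+$ is finite, the two ampleness conditions give
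$G\cdot\gamma<0$ for every curve $\gamma$ contracted by $h$. Hence
$G\ge0$ by (A), and every such curve lies in $\Supp G$. The fibres of $h$
over $C$ are connected, projective and of positive dimension, so they are
covered by such curves. Thus $\Supp G=h^{-1}(C)$, which proves
\eqref{support}.

The strict transform of $T$ on $\Gamma$ meets $\Supp G$ and is not
contained in it. As $G$ is effective and $\Q$-Cartier, the intersection
has dimension $\dim T-1$. It maps finitely to
$(T\cap A)\times(T^+\cap A^+)$, which proves \eqref{dim}.
\end{proof}

The second lemma is the cycle count of \cite{KMM} and \cite{M}. As in
\cite{O1}, it needs no normality.

\begin{lemma}\label{cycles}
Let $V_0,V_1,\dots$ be projective algebraic sets. Let $P_i\subset V_i$ and
$Q_i\subset V_{i+1}$ be closed sets with
$V_i\setminus P_i\cong V_{i+1}\setminus Q_i$, and let $d\ge0$. If
$\dim Q_i<d$ for all $i$, then $\dim P_i<d$ for all large $i$.
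\end{lemma}

\begin{proof}
Let $N(V)\subset H_{2d}(V)$ be the span of the classes of $d$-dimensional
subvarieties. The two restriction maps
\[
N(V_i)\longrightarrow N(V_i\setminus P_i)\cong
N(V_{i+1}\setminus Q_i)\longleftarrow N(V_{i+1})
\]
are surjective, as one sees by taking closures. The right one is injective
because $H_{2d}(Q_i)=0$. The left one kills the nonzero class of any
$d$-dimensional subvariety of $P_i$. So $\dim N(V_i)$ never increases, and
it drops whenever $\dim P_i\ge d$.
\end{proof}

The third lemma is a variant of \cite[Proposition 3.1]{F2}; see also
\cite[\S1]{AHK}. The repeated blow-up in its proof also appears in
\cite{Ka}.

\begin{lemma}\label{finite}
Let $(X,B)$ be a canonical pair. There is a finite set $\mathcal E$ of
divisors over $X$ with the following property. If $E\notin\mathcal E$ is
exceptional over $X$ and $a=a(E,X,B)<1$, then the centre of $E$ on $X$
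\begin{itemize}
\item lies in $\lfloor B\rfloor$, or
\item has codimension two in $X$ and lies in a component of $B$ of
coefficient at least $1-a$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a log resolution $f\colon Y\to X$, with exceptional locus
$\bigcup E_k$, on which the strict transforms $D_j$ of the components of
$B$ are disjoint. Write
\[
f^*(K_X+B)=K_Y+\Delta,\qquad
\Delta=\sum b_jD_j-\sum e_kE_k,\qquad e_k\ge0.
\]
Blowing up a component of $D_j\cap E_k$ leaves $D_j$ unchanged. Along that
component it replaces $E_k$ by a divisor of discrepancy $e_k+1-b_j$, and
it does not affect the other such components. After finitely many of these
blow-ups we may therefore assume that $e_k\ge1$ whenever $E_k$ meets some
$D_j$ with $b_j<1$. Put $\mathcal E=\{E_k\}$.

Let $E$ be as in the statement. Its centre $W$ on $Y$ has codimension
$c\ge2$. Put $b=b_j$ if $W\subset D_j$, and $b=0$ if $W$ lies in no $D_j$.
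Choose regular parameters $x_1,\dots,x_c$ of $\mathcal O_{Y,W}$ that
include equations of all the $D_j$ and $E_k$ containing $W$. Let
$\delta_s\le1$ be the coefficient of $\{x_s=0\}$ in $\Delta$. Comparing
$\Delta$ with $\{x_1\cdots x_c=0\}$ and using (B), we get
\[
2>a+1\ge\sum_{s=1}^c(1-\delta_s)\ord_E(x_s)
\ge c-b+\sum_{E_k\supset W}e_k .
\]
Hence $c=2$ and $b\ge1-a>0$. If $b=1$, then $f(W)\subset\lfloor B\rfloor$.
If $b<1$, then no $E_k$ contains $W$, since it would have $e_k\ge1$. In
that case $f$ is an isomorphism at the generic point of $W$, and $f(W)$ is
of the second kind.
\end{proof}

\section{The counting argument}

We isolate the only property of flips that the count uses.

\begin{definition}
An \emph{improvement} is a birational map $(X,B)\dto(X^+,B^+)$ of
canonical pairs, together with closed sets $A\subsetneq X$ and
$A^+\subsetneq X^+$, such that the map restricts to an isomorphism of
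pairs $X\setminus A\cong X^+\setminus A^+$, and
\begin{equation}\label{improve}
0\le a(E,X,B)<a(E,X^+,B^+)
\end{equation}
for every divisor $E$ whose centre on $X^+$ lies in $A^+$.
\end{definition}

The sets $A$ and $A^+$ may be empty, and $A$ may contain divisors. An
improvement decreases no discrepancy. The set $A^+$ contains no divisor,
because a divisor on $X^+$ has discrepancy at most zero. In particular,
every coefficient of $B^+$ is a coefficient of $B$.

A flip of a canonical pair is an improvement, with $A$ and $A^+$ as in
Lemma~\ref{graph}. Indeed, $X$ and $X^+$ have the same exceptional
divisors over them, and $a(E,X^+,B^+)-a(E,X,B)=\ord_EG$. So
\eqref{support} shows both that $(X^+,B^+)$ is canonical and that
\eqref{improve} holds.

\begin{proposition}\label{main}
Let $(X_0,B_0)\dto(X_1,B_1)\dto\cdots$ be an infinite sequence of
improvements in dimension $n\ge2$, with closed sets $A_i\subset X_i$ and
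$A_i^+\subset X_{i+1}$. Assume that $A_i\cap\lfloor B_i\rfloor=\emptyset$
for all $i$. Then $A_i$ and $A_i^+$ have dimension at most $n-3$ for all
large $i$.
\end{proposition}

\begin{proof}
We may discard finitely many steps and renumber at any time. No $A_i^+$
contains a divisor, so by Lemma~\ref{cycles} with $V_i=X_i$ and $d=n-1$ we
may assume that no $A_i$ does. Then all the $X_i$ are isomorphic in
codimension one. Write $a_i(E)=a(E,X_i,B_i)$.

Say that an $(n-2)$-dimensional subvariety $F\subset A_i^+$ is
\emph{created} at step $i$, and put $m(F)=\mult_FB_{i+1}$. By
\eqref{improve}, every divisor $E$ with centre $F$ has $a_{i+1}(E)>0$. So
$X_{i+1}$ is smooth at the generic point of $F$ by (C), and (B) gives
\begin{equation}\label{jump}
0\le a_i(E_F)<a_{i+1}(E_F)=1-m(F).
\end{equation}
Thus $m(F)$ is less than one. It is also a nonnegative integral
combination of the coefficients of $B_0$. So it takes only finitely many
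values.

Suppose that subvarieties are created at infinitely many steps.
\emph{Let $m$ be the largest value of $m(F)$ that occurs at infinitely
many steps}, and let $V_i$ be the union of the components of $B_i$ with
coefficient greater than $m$. We may assume that $m(F)\le m$ for every
created $F$. Then $\dim(V_{i+1}\cap A_i^+)<n-2$ for all $i$. Since
$V_i\setminus A_i\cong V_{i+1}\setminus A_i^+$, Lemma~\ref{cycles} lets us
assume that also $\dim(V_i\cap A_i)<n-2$ for all $i$.

Call a subvariety of $X_i$ \emph{safe} if it lies in $\lfloor B_i\rfloor$,
or if it has dimension $n-2$ and lies in $V_i$. A safe subvariety is not
contained in $A_i$, and its strict transform on $X_{i+1}$ is again safe.
So if $E$ has a safe centre on $X_0$, then $a_i(E)$ does not depend on
$i$.

Now let $\mathcal E$ be the finite set that Lemma~\ref{finite} gives for
$(X_0,B_0)$, and let $F$ be created with $m(F)=m$. The divisor $E_F$ is
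exceptional over $X_0$, and $a_0(E_F)<1-m$ by \eqref{jump}. If $E_F$ were
not in $\mathcal E$, its centre on $X_0$ would be safe by
Lemma~\ref{finite}, contradicting the strict inequality in \eqref{jump}.
Hence $E_F\in\mathcal E$. But for each $E\in\mathcal E$, the nondecreasing
sequence $a_i(E)$ passes from a value below $1-m$ to the value $1-m$ at
most once. So $m$ occurs at no more than $\#\mathcal E$ steps, a
contradiction.

Therefore $\dim A_i^+\le n-3$ for all large $i$. Lemma~\ref{cycles},
applied to the $X_i$ with $d=n-2$, gives the same bound for $A_i$.
\end{proof}

\section{Proof of the theorem}

Suppose that the sequence of flips is infinite. All the pairs $(X_i,B_i)$
are canonical. Let $\Gamma_i$, $G_i$, $A_i$ and $A_i^+$ be given by
Lemma~\ref{graph} for the $i$-th flip.

\subsection*{Step 1: $A_i\cap\lfloor B_i\rfloor=\emptyset$ for large $i$}
Let $S$ be a component of $\lfloor B_0\rfloor$, let $S_i$ be its strict
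transform on $X_i$, and let $\nu_i\colon\tilde S_i\to X_i$ be the
normalization of $S_i$ followed by the inclusion. We check that the maps
$(\tilde S_i,0)\dto(\tilde S_{i+1},0)$ are improvements, with closed sets
$\nu_i^{-1}(A_i)$ and $\nu_{i+1}^{-1}(A_i^+)$. These are proper subsets,
and their complements are isomorphic.

Define all canonical divisors by one rational $4$-form with a simple pole
along $S$, and by its residue on $S$. Let $F\subset S_i$ be a surface. By
(C) and (B), the variety $X_i$ is smooth at the generic point of $F$, and
$\mult_FB_i\le1$. So near that point $B_i=S_i$ and $S_i$ is smooth. The
adjunction formula for smooth varieties therefore applies at every
codimension one point of $\tilde S_i$, and gives
\[
K_{\tilde S_i}=\nu_i^*(K_{X_i}+B_i).
\]

Take a resolution $Y\to\Gamma_i$ on which the strict transforms of the
components of $B_i$ are smooth and disjoint, and let $D\subset Y$ be the
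strict transform of $S_i$. Let $f\colon Y\to X_i$,
$u\colon D\to\tilde S_i$ and $v\colon D\to\tilde S_{i+1}$ be the induced
morphisms. Then
\[
K_D-u^*K_{\tilde S_i}=\bigl(K_Y+D-f^*(K_{X_i}+B_i)\bigr)\big|_D\ge0,
\]
because the only negative terms in the bracket are the strict transforms
of the other components of $B_i$, and these miss $D$. Since $D$ is smooth,
all discrepancies of $(\tilde S_i,0)$ are nonnegative, for every $i$.
Moreover, $u^*K_{\tilde S_i}-v^*K_{\tilde S_{i+1}}$ is the pullback of
$G_i$ to $D$. By \eqref{support} it is effective, and its support is the
whole preimage of $A_i^+$. This gives \eqref{improve}, so the maps are
improvements.

Apply Proposition~\ref{main} to them, with $n=3$ and zero boundary. It
shows that $S_i\cap A_i$ and $S_{i+1}\cap A_i^+$ are finite for large $i$.
If $S_i$ met $A_i$ for such an $i$, then \eqref{dim} with $T=S_i$ would
give $0\ge2$. So $S_i\cap A_i=\emptyset$ for large $i$. As
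$\lfloor B_0\rfloor$ has finitely many components, Step~1 follows.

\subsection*{Step 2: conclusion}
By Step~1, Proposition~\ref{main} with $n=4$ applies to a tail of the
sequence of flips. It gives $\dim A_i+\dim A_i^+\le2$ for large $i$. But
\eqref{dim} with $T=X_i$ gives $\dim A_i+\dim A_i^+\ge3$. This
contradiction proves the theorem. \qed

\end{document}
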